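\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rank}{\mathrm{ord}}

\title{Rapid mixing of Metropolis algorithms for the Mallows model with Ulam's distance and for high-scoring sequence alignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
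\maketitle

\begin{abstract}
The Mallows model with Ulam's distance weights a permutation exponentially in the length of its longest increasing subsequence. The Metropolis algorithm for this model is used in rare-event simulation, but polynomial convergence bounds have been lacking. We prove that it mixes in time polynomial in the number of items, uniformly in the temperature, with random transpositions, adjacent transpositions or insertions as proposals. The bound holds for every non-decreasing log-concave weight, and in particular for the random walk on any Ulam ball. We also prove rapid mixing of Hartmann's algorithm for high-scoring local and global alignments of a fixed number of random sequences, and obtain a randomized approximation scheme for the upper tail of the longest common subsequence. The proofs have two ingredients. One is a path inequality on two copies of the state space. The other is a sliding version of necklace splitting, which lets two configurations trade their optimal subsequences gradually, in a bounded number of pieces.

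\medskip\noindent
\textit{Keywords:} canonical paths; longest increasing subsequence; Mallows model; necklace splitting; rapid mixing; rare-event simulation; sequence alignment.
\end{abstract}

\section{Introduction}

\subsection{Ulam's distance and optimal alignment scores}

We write a permutation $\sigma\in\bbS_n$ as a list of the items $1,\dots,n$. An \emph{insertion} takes one item out of the list and puts it back anywhere. Ulam's distance between two lists is the least number of insertions that turn one into the other. The distance from $\sigma$ to the identity is $n-L(\sigma)$, where $L(\sigma)$ is the length of a longest increasing subsequence. It is one of the six standard metrics for ranked data, together with those of Kendall, Cayley and Hamming and the two of Spearman \cite[Chapter 6]{Dia}. After relabeling the items so that the central ranking is the identity, the associated Mallows model \cite{Mal} is
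\begin{equation}\label{eq:mallows}
\pi(\sigma)\propto e^{\beta L(\sigma)},\qquad \beta\ge0 .
\end{equation}

Distributions of the same form arise in computational biology. To assess an alignment, one needs the probability that independent random sequences attain an equally large optimal score $S$. This probability is usually too small for direct simulation, so one samples sequences with an additional weight $e^{\beta S}$ and removes the bias afterwards \cite{Har}.

In both cases the energy is the value of an optimization problem. Whether a local change affects it depends on the whole configuration, and two typical configurations can have their optimizers in different places. The question studied here is whether a local Markov chain can move between such configurations in polynomial time.

\subsection{Algorithms for sampling from the weighted models}

The Metropolis algorithm for the Mallows model was analyzed by Diaconis and Hanlon \cite{DH} for Cayley's distance, and by Diaconis and Ram \cite{DR} and Benjamini et al.\ \cite{BBHM} for Kendall's. Zhong \cite{Zho} proved rapid mixing of hit and run algorithms for the two Spearman distances. These arguments use algebraic structure or the fact that the distance is a sum of simple terms.

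For Ulam's distance, the Metropolis algorithm with random transpositions was used by B\"orjes, Schawe and Hartmann \cite{BSH} to compute the far tails of $L$. We know of no previous polynomial bound on its mixing time for fixed $\beta>0$. Exact sampling is possible by a different route, the Robinson--Schensted correspondence. Clifford and Clifford \cite{CC} recently gave exact samplers for
\[
\Omega_{n,k}=\{\sigma\in\bbS_n: L(\sigma)=k\},
\]
and they point out that no Markov chain on this set was known to mix in polynomial time.

For alignments no such correspondence is available. The Metropolis algorithm of Hartmann \cite{Har} resamples one letter at a time, and it has been applied to multiple alignments by Fieth and Hartmann \cite{FH}. In these works equilibration is assessed empirically, by comparing runs started from low and from high scores.

\subsection{Overview of the paper}

Our main result, Theorem~\ref{th:ulam}, says that the Metropolis algorithm for \eqref{eq:mallows} mixes in at most $n^C$ steps, where $C$ does not depend on $\beta$.

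Section~\ref{sec:general} gives a path inequality for any non-decreasing log-concave function of a score (Theorem~\ref{th:general}). As in the method of Jerrum and Sinclair \cite{JS}, a path is accompanied by a second configuration that stores the discarded information. What has to be shown is that the two scores stay balanced.

The paths are built in Section~\ref{sec:paths}. We cut two configurations into small tiles along their optimizers and exchange the tiles gradually. The key step is Lemma~\ref{lm:necklace}, which keeps any fixed number of linear statistics balanced during the exchange while using a bounded number of cuts. With one statistic this is the mountain climbing problem, which has been used to construct canonical paths by Dyer, Jerrum and M\"uller \cite{DJM} and by Frieze and Pegden \cite{FP}. Balanced exchanges between two copies also appear in the work of Morris and Sinclair on knapsack solutions \cite{MS}.

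Sections~\ref{sec:ulam} and~\ref{sec:align} contain the results for permutations and for alignments. Section~\ref{sec:disc} discusses their limitations. The proofs are given in the supplementary material at the end of the paper.

\section{Mixing time bounds for log-concave weights of a score}\label{sec:general}

\subsection{A general setup}

Let $\Theta$ be the vertex set of a finite graph with edge set $E$. Let $\mu>0$ be a measure on $\Theta$, not necessarily normalized, and let $S\colon\Theta\to\bbZ$ be a score.

\begin{definition}[weight function]
A weight function is a non-decreasing map $w\colon\bbZ\to[0,\infty)$ such that $w(s)^2\ge w(s-1)w(s+1)$ for all $s$.
\end{definition}

Put $W(x)=\mu(x)w(S(x))$ and $Z=\sum_xW(x)$, and assume $Z>0$. The target distribution is $\pi=W/Z$. For $f\colon\Theta\to\bbR$, define
\[
\cD(f)=\sum_{\{u,v\}\in E}\min\{W(u),W(v)\}\,(f(u)-f(v))^2 .
\]

We consider lazy chains $P$ on the support of $\pi$ that are reversible with respect to $\pi$. Suppose that $\pi(u)P(u,v)\ge\kappa\min\{\pi(u),\pi(v)\}$ on every edge of the support. Then an inequality $Z\,\Var_\pi f\le\Gamma\,\cD(f)$ for all $f$ gives $\Gap(P)\ge\kappa/\Gamma$. We will also use the standard bound \cite[Chapter 12]{LP}
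\begin{equation}\label{eq:tv}
\|P^t(x,\cdot)-\pi\|_{\rm TV}\le \pi_{\min}^{-1}\,e^{-t\,\Gap(P)},
\end{equation}
where $\pi_{\min}$ is the least positive value of $\pi$. The mixing time $\Tmix(P)$ is the first $t$ at which the left side is at most $1/4$ for every $x$ in the support.

\subsection{A two-copy path method}

\begin{condition}\label{cond}
There are numbers $\ell,R\ge1$ and an integer $\Delta\ge1$ with the following property. For every $(x,y)\in\Theta^2$ there is a possibly random sequence $(x_j,y_j)_{0\le j\le k}$ in $\Theta^2$ with $k\le\ell$, $x_0=x$ and $x_k=y$, in which $x_j$ and $x_{j+1}$ are equal or adjacent, such that:
\begin{enumerate}[label=(\roman*)]
\item for each $j$ there is an integer $s$ between $S(x)$ and $S(y)$, endpoints included, with
\[
S(x_j)\ge s-\Delta,\qquad S(y_j)\ge S(x)+S(y)-s-\Delta;
\]
\item for every $(u,v)\in\Theta^2$,
\[
\sum_{x,y}\mu(x)\mu(y)\Pr\{(x_j,y_j)=(u,v)\text{ for some }j\}\le R\,\mu(u)\mu(v).
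\]
\end{enumerate}
\end{condition}

The condition does not involve $w$, so one family of paths serves all weight functions.

\begin{theorem}\label{th:general}
Assume Condition~\ref{cond}, and let $W_\Delta(x)=\mu(x)w(S(x)-\Delta)$. For every weight function $w$ and every $f$,
\[
\sum_{x,y}W_\Delta(x)W_\Delta(y)(f(x)-f(y))^2\le 2\ell^2R\,Z\,\cD(f).
\]
\end{theorem}
\begin{proof}
See Supplement~\ref{supp:general}.
\end{proof}

\begin{remark}\label{rmk:theta}
If $w(s+1)\le\theta w(s)$ for all $s$, then $W_\Delta\ge\theta^{-\Delta}W$, and hence
\[
Z\,\Var_\pi f\le\ell^2R\,\theta^{2\Delta}\,\cD(f).
\]
For permutations we will remove the dependence on $\theta$ by raising the score by $\Delta$ before the path begins.
\end{remark}

\section{Balanced rearrangements and their paths}\label{sec:paths}

\subsection{Notation and terminology}

Let $[T]=\{1,\dots,T\}$. A \emph{run} of $B\subseteq[T]$ is a maximal interval contained in $B$. For quantities $z_j$ indexed by $[T]$, we write $z(B)=\sum_{j\in B}z_j$. The norm $\|\cdot\|$ is the maximum norm. A \emph{chain} is a sequence of sets in which consecutive members differ in at most one element; it need not be increasing.

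A \emph{tile} $j$ has a size $e_j\in\{0,1\}^D\setminus\{0\}$ and an integer value $v_j\in[-b,b]$, where $D,b\ge1$ are fixed. Tiles are distinguishable, and sizes and values add along a list of tiles. In the applications, a configuration is a list of tiles whose total value is its score.

\subsection{Motivating examples}

The following examples concern words of length $n$ with integer letters, scored by their longest strictly increasing subsequence.

\begin{example}\label{ex:naive}
Let $x_i=n+i$ and $y_i=i$. Both words have score $n$. The usual canonical path overwrites $x$ with $y$ from left to right and stores the discarded letters in a second word. After $j$ steps, the second word is $(x_1,\dots,x_j,y_{j+1},\dots,y_n)$, and its score is $\max\{j,n-j\}$. The total score thus drops by about $n/2$, which costs a factor $e^{\beta n/2}$. To avoid this, pieces have to be translated so that their increasing subsequences fit together.
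\end{example}

\begin{example}\label{ex:ball}
Let $w(s)=\mathbf 1\{s\ge k\}$, and suppose both words have score $k$. An exchange that produces the scores $k+\delta$ and $k-\delta$ preserves the total, but one word leaves the support. So the scores have to be balanced, as well as the sizes of the exchanged pieces.
\end{example}

\subsection{Overview of the path construction}

Let $p$ and $q$ be the lists of tiles of two configurations. We regard the pair as one list $pq$ of double length, and turn it into $qp$ by swapping adjacent tiles. Each intermediate list is cut in the middle to give a pair of configurations.

Two things are required of these lists. At the cut, the accumulated size and value must be nearly correct, which gives part (i) of Condition~\ref{cond}. Also, the list must consist of a bounded number of blocks of $pq$. The rearrangement can then be undone from the positions of the blocks, without knowing the optimizers, and this gives part (ii).

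\subsection{Balanced rearrangement paths}

\begin{lemma}\label{lm:necklace}
Let $z_1,\dots,z_T\in[-1,1]^d$ have sum zero, and put $K=5d+16$. There is a chain from $\emptyset$ to $[T]$ in which every set $B$ has at most $K$ runs and satisfies $\|z(B)\|\le K$.
\end{lemma}
\begin{proof}
See Supplement~\ref{supp:necklace}.
\end{proof}

\begin{remark}
The theorems of Hobby and Rice \cite{HR} and of Stromquist and Woodall \cite{SW} provide a single balanced set with few runs. Lemma~\ref{lm:necklace} provides a connected family of them. Its proof applies the halving idea of \cite{SW} to a whole chain at once, by means of the homotopy proof of the Borsuk--Ulam theorem \cite[Section 2.2]{Mat}.
\end{remark}

Let $p=p_1p_2p_3$ and $q=q_1q_2q_3$ be nonempty lists of tiles with the same total size. Each is divided into three possibly empty parts; the division is needed only for local alignments. Number the tiles $1,\dots,T$ in the order $p_1q_1p_2q_2p_3q_3$. For $A\subseteq[T]$, let $\langle A\rangle$ be the list of its tiles in increasing order.

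\begin{theorem}\label{th:rearrange}
There is an integer $c=c(D,b)$ such that $pq$ can be turned into $qp$ by at most $T^c$ swaps of adjacent tiles, in such a way that every ordering $\omega$ that occurs has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is obtained by cutting $pq$ into at most $c$ blocks and permuting the blocks.
\item It is obtained from $\langle A\rangle\langle A^c\rangle$ by moving at most one tile, for some $A\subseteq[T]$ with at most $c$ runs. Moreover, $\|e(A)-e(p)\|\le c$, and $|v(A)-s|\le c$ for some integer $s$ between $v(p)$ and $v(q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Supplement~\ref{supp:rearrange}.
\end{proof}

\section{Mixing time results for Ulam's distance}\label{sec:ulam}

Throughout this section $n\ge2$, $\Theta=\bbS_n$, $\mu\equiv1$ and $S=L$. Two lists are joined by an edge if they differ by a swap of adjacent items.

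\begin{lemma}\label{lm:ulam}
Condition~\ref{cond} holds with $\ell,R\le n^{C_0}$, where $C_0$ and $\Delta$ are absolute constants.
\end{lemma}
\begin{proof}
See Supplement~\ref{supp:ulam.paths}.
\end{proof}

Let $w$ be non-negative, non-decreasing and log-concave on $[n]$, with $w(n)>0$. We extend it to a weight function by setting $w(s)=0$ for $s\le0$ and $w(s)=w(n)$ for $s>n$.

Let $Q$ be a symmetric proposal on $\bbS_n$ that gives each adjacent swap probability at least $n^{-2}$. Uniform transpositions, uniform adjacent transpositions and uniform insertions all qualify. The lazy Metropolis chain $P$ stays put with probability $1/2$. Otherwise it draws $\tau$ from $Q(\sigma,\cdot)$ and accepts it with probability $\min\{1,w(L(\tau))/w(L(\sigma))\}$.

\begin{theorem}\label{th:ulam}
There is an absolute constant $C$ such that, for all $n$, $w$ and $Q$ as above,
\[
\Gap(P)\ge n^{-C}\qquad\text{and}\qquad\Tmix(P)\le n^C .
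\]
In particular, these bounds hold for the Mallows model \eqref{eq:mallows} at every $\beta\ge0$, and for the uniform distribution on every Ulam ball $\{\sigma:L(\sigma)\ge k\}$.
\end{theorem}
\begin{proof}
See Supplements~\ref{supp:gap} and~\ref{supp:mix}.
\end{proof}

The walk on a ball also yields a chain on its boundary $\Omega_{n,k}$. This supplies the chain asked about in \cite{CC} whenever $k$ is at least the median of $L$, which is asymptotic to $2\sqrt n$.

\begin{corollary}\label{cor:sphere}
Suppose that $k\in[n]$ and that at most half of all permutations have $L>k$. Observe the lazy Metropolis chain on $\{L\ge k\}$ only when it is in $\Omega_{n,k}$. The resulting chain has uniform stationary distribution and mixing time $n^{O(1)}$. At stationarity, each of its steps takes $n^{O(1)}$ Metropolis steps in expectation.
\end{corollary}
\begin{proof}
See Supplement~\ref{supp:sphere}.
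\end{proof}

\section{Mixing time results for sequence alignment}\label{sec:align}

\subsection{Model and algorithm}

Fix $m\ge2$, a finite alphabet $\Sigma$, and a distribution $\rho>0$ on $\Sigma$. A \emph{column} is an element of $(\Sigma\cup\{-\})^m$ with at least one letter. An \emph{alignment} of $m$ words is a sequence of columns $t_1,\dots,t_k$ whose rows spell the words once the gaps are deleted. Its score is $\sum_j\varphi(t_{j-1},t_j)$, where $t_0$ is a start symbol and $\varphi$ takes integer values in $[-b,b]$. The dependence on the previous column allows for affine gap penalties in pairwise alignment.

The \emph{global} score of $m$ words is the maximum over their alignments. The \emph{local} score is the maximum over alignments of contiguous, possibly empty, subwords. Let $S$ be either score.

Let $\Theta$ consist of the $m$-tuples of words of given lengths $n_1,\dots,n_m\in[n]$, where $n\ge2$. Let $\mu$ be the law under which all letters are independent with distribution $\rho$. Two tuples are adjacent if they differ in one letter. Hartmann's algorithm \cite{Har} picks a uniform position, redraws its letter from $\rho$ to obtain $x'$, and accepts with probability $\min\{1,w(S(x'))/w(S(x))\}$. Let $P$ be its lazy version.

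\subsection{Rapid mixing and tail probabilities}

\begin{theorem}\label{th:align}
There is $C=C(m,b,\rho)$ such that, for every weight function with $0<w(s+1)\le\theta w(s)$ for all $s$,
\[
\Gap(P)\ge(n\theta)^{-C}\qquad\text{and}\qquad\Tmix(P)\le(n\theta)^C .
\]
In particular, for $w(s)=e^{\beta s}$ the algorithm is rapidly mixing whenever $0\le\beta=O(\log n)$.
\end{theorem}
\begin{proof}
See Supplement~\ref{supp:align}.
\end{proof}

\begin{corollary}\label{cor:lcs}
Fix $m$ and a rational $\rho$. Given $k\le n$ and $\varepsilon\in(0,1)$, consider the probability that $m$ independent random words of length $n$ have a common subsequence of length $k$. It can be estimated to relative error $\varepsilon$, with success probability at least $3/4$, in time polynomial in $n$ and $1/\varepsilon$.
\end{corollary}
\begin{proof}
See Supplement~\ref{supp:lcs}.
\end{proof}

\begin{remark}
For two words with uniform letters, the event in Corollary~\ref{cor:lcs} is described by a small context-free grammar after one word is reversed. That case therefore also follows from the approximation scheme of Meel and de Colnet \cite{MdC}. We know of no earlier scheme for $m\ge3$.
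\end{remark}

\section{Discussion}\label{sec:disc}

\subsection{The size of the exponents}

The exponents in Theorems~\ref{th:ulam} and~\ref{th:align} are large, because every cut in Theorem~\ref{th:rearrange} costs a power of $n$. Our results show that there is no superpolynomial barrier between configurations with different optimizers. They do not give practical run lengths, and the true order of the mixing time remains open.

\subsection{Lower tails}

We use the monotonicity of $w$ in an essential way. Gluing pieces of two optimizers certifies that the new score is large, but it cannot certify that the score is small. The method therefore does not cover $\beta<0$, or the sets $\Omega_{n,k}$ with $k$ below the median.

\section*{Supplementary material}

Part A proves the path inequality. Part B contains the proofs for Section~\ref{sec:paths}, Part C those for Section~\ref{sec:ulam}, and Part D those for Section~\ref{sec:align}.

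\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{th:general}}\label{supp:general}

Let $h(u)$ be the sum of $(f(u)-f(u'))^2$ over the neighbors $u'$ of $u$ with $W(u')\ge W(u)$. Then $\sum_uW(u)h(u)\le2\cD(f)$.

Fix $(x,y)$ and a realization of its sequence, and let $V$ be the set of pairs that occur in it. Some step changes $f$ by at least $|f(x)-f(y)|/\ell$. The square of this change is at most the value of $h$ at one of the two ends of the step. Hence
\[
(f(x)-f(y))^2\le\ell^2\sum_{(u,v)\in V}h(u).
\]

For $(u,v)\in V$, take $s$ as in part (i) of Condition~\ref{cond}. Log-concavity and then monotonicity of $w$ give
\[
w(S(x)-\Delta)\,w(S(y)-\Delta)\le w(s-\Delta)\,w(S(x)+S(y)-s-\Delta)\le w(S(u))\,w(S(v)).
\]
The first inequality is trivial if its left side vanishes. Otherwise $w$ is positive on the whole interval concerned.

Combine the last two displays, take expectations, and sum against $\mu(x)\mu(y)$. By part (ii), the left side in the theorem is at most
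\[
\ell^2R\sum_{u,v}W(u)W(v)h(u)\le2\ell^2R\,Z\,\cD(f).\tag*{\qed}
\]

\section{Proofs for Section~\ref{sec:paths}}

\subsection{Proof of Lemma~\ref{lm:necklace}}\label{supp:necklace}

Define the \emph{cost} of $B$ to be the larger of $\|z(B)\|$ and the number of runs of $B$. Adding or removing an element changes the cost by at most one. Since $z([T])=0$, complementation also changes it by at most one.

Among all chains from $\emptyset$ to $[T]$, take one, $B_0,\dots,B_l$, whose largest cost $K^*$ is minimal. We will construct another chain of cost about $K^*/2$. Put $r=d+1$.

\paragraph{A family of cuts.}
For $u$ in the unit sphere $S^r\subset\bbR^{r+1}$, let
\[
q_u(j)=\sum_{i=0}^ru_i\,j^i,\qquad U_u=\{j\in[T]:q_u(j)>0\}.
\]
The polynomial $q_u$ has at most $r$ real roots. So $U_u$ has at most $r+1$ runs, and its complement has at most $r+2$. By compactness there is $\epsilon>0$ such that, for every $u$, at most $r$ indices $j\in[T]$ satisfy $|q_u(j)|<\epsilon$.

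For integer $t$, define
\[
a_t(j)=\bigl(z_j\mathbf 1\{j\in B_t\},\ \mathbf 1\{j\in B_t,\ j-1\notin B_t\}\bigr)\in\bbR^r .
\]
The sum $\sum_ja_t(j)$ consists of $z(B_t)$ and the number of runs of $B_t$, so its norm is at most $K^*$. Extend $a_t$ smoothly to $t\in[0,l]$ by convex combinations of $a_{\lfloor t\rfloor}$ and $a_{\lceil t\rceil}$, with the same coefficients for all $j$. Then $\sum_j\|a_t(j)-a_{\lfloor t\rfloor}(j)\|\le2$.

Let $\psi$ be smooth, odd and non-decreasing, with $\psi=1$ on $[1,\infty)$. For an $r\times(r+1)$ matrix $H$, put
\[
F(u,t)=\sum_j\psi\bigl(q_u(j)/\epsilon\bigr)\,a_t(j)+Hu .
\]

\paragraph{A path of zeros.}
As a function of $H$, the value $F(u,t)$ is a submersion. By the transversality theorem \cite[Chapter 2]{GP}, for almost every $H$, zero is a regular value of $F$ on $S^r\times[0,l]$ and of its restriction to the boundary. Choose such an $H$ of rank $r$ with $\|Hu\|\le1$ on $S^r$.

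The zero set of $F$ is a compact one-dimensional manifold whose boundary consists of the zeros with $t\in\{0,l\}$. Since $F$ is odd in $u$, the map $u\mapsto-u$ acts freely on it. We have $F(u,0)=Hu$, so the quotient has exactly one boundary point with $t=0$. The component of that point is an arc, and its other end must have $t=l$. Lifting the arc gives a continuous path of zeros $(u,t)$ from $t=0$ to $t=l$.

\paragraph{Halving the cost.}
At a point of this path, write $B=B_{\lfloor t\rfloor}$ and $U=U_u$. In the equation $F=0$, replace $a_t$ by $a_{\lfloor t\rfloor}$, replace the factors $\psi$ by $+1$ on $U$ and $-1$ off $U$, and drop $Hu$. The three errors are at most $2$, $r$ and $1$. Thus
\[
\Bigl\|\sum_{j\in U}a_{\lfloor t\rfloor}(j)-\sum_{j\notin U}a_{\lfloor t\rfloor}(j)\Bigr\|\le r+3,
\]
and each of the two sums has norm at most $(K^*+r+3)/2$.

A run of $B\cap U$ begins either where a run of $U$ begins, or at a point of $U$ where a run of $B$ begins. The same holds with $U$ replaced by its complement. Therefore $B\cap U$ and $B\setminus U$ both have cost at most $(K^*+r+3)/2+r+2$.

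Sample the path at finitely many points, including its ends, so that consecutive samples satisfy $|t-t'|<1$ and $|q_u(j)-q_{u'}(j)|<\epsilon$ for all $j$. Between samples, $B$ changes in at most one element. The set $U$ changes only at indices with $|q_u(j)|<\epsilon$, so in at most $r$ elements.

Make these changes one at a time. We obtain a chain from $\emptyset$ to the final set $U^*$, and a chain from $\emptyset$ to $[T]\setminus U^*$. Both have cost at most $(K^*+r+3)/2+2r+3$. Complementing and reversing the second gives a chain from $U^*$ to $[T]$. By minimality,
\[
K^*\le\frac{K^*+r+3}{2}+2r+4 ,
\]
that is, $K^*\le5r+11=5d+16$.\qed

\subsection{Proof of Theorem~\ref{th:rearrange}}\label{supp:rearrange}

We identify $p$ and $q$ with their sets of indices. Let $\eta_j=-1$ on $p$ and $\eta_j=1$ on $q$, and put
\[
z_j=\Bigl(\eta_je_j,\ \frac{\eta_jv_j}{2b}-\frac{v(q)-v(p)}{2bT}\Bigr)\in[-1,1]^{D+1}.
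\]
These vectors sum to zero. Apply Lemma~\ref{lm:necklace} and delete any loops from the chain. It then has at most $(T+1)^{2K}$ members, since this bounds the number of sets with at most $K$ runs.

For each member $B$, let $A$ be the symmetric difference of $p$ and $B$. The sets $A$ form a chain from $p$ to $q$. Each has at most $K+3$ runs, and
\[
\|e(A)-e(p)\|\le K,\qquad
\Bigl|v(A)-v(p)-\frac{|B|}{T}\bigl(v(q)-v(p)\bigr)\Bigr|\le2bK .
\]

The ordering $\langle A\rangle\langle A^c\rangle$ equals $pq$ at the start of the chain and $qp$ at the end. Changing $A$ in one element moves one tile and preserves the order of the others. We carry this out by at most $T$ adjacent swaps. This proves (b) and the bound on the number of swaps.

Finally, $A$ and $A^c$ have at most $2K+7$ runs in total. Cutting these at the five boundaries between the parts $p_i,q_i$ gives blocks that are contiguous in $pq$. Moving one tile creates at most three more blocks. This proves (a).\qed

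\section{Proofs for Section~\ref{sec:ulam}}

An insertion changes $L$ by at most one. Also, at most $n^{2k}$ permutations lie within Ulam distance $k$ of a given one. We use both facts without further comment.

\subsection{Proof of Lemma~\ref{lm:ulam}}\label{supp:ulam.paths}

\paragraph{From permutations to words.}
Let $N=n^2$, and consider words $x\in\{0,\dots,N-1\}^n$. Let $\Lambda(x)$ be the length of a longest strictly increasing subsequence. Let $\rank(x)\in\bbS_n$ list the positions $i$ in increasing order of $x_i$, with ties broken by position. Then $L(\rank(x))\ge\Lambda(x)$, with equality if the letters are distinct.

Each permutation arises from exactly $\binom Nn$ words with distinct letters, and from at most $\binom{N+n-1}n$ words in all. The ratio of these numbers is
\begin{equation}\label{eq:ratio}
\prod_{i=0}^{n-1}\frac{N+i}{N-i}\le\exp\Bigl(\frac{n(n-1)}{N-n+1}\Bigr)<3 .
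\end{equation}
Given $(\sigma,\tau)$, choose $x$ and $y$ independently and uniformly among the words with distinct letters such that $\rank(x)=\sigma$ and $\rank(y)=\tau$.

\paragraph{From words to tiles.}
Fix a longest increasing subsequence of $x$. Choose a lattice path from $(0,0)$ to $(n,N)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$, whose diagonal steps go from $(i-1,x_i)$ to $(i,x_i+1)$ exactly for the positions $i$ of the subsequence.

The steps are the tiles, and their sizes are their displacements. Diagonal tiles have value one, and the others have value zero. A step from $(i-1,h)$ that advances the first coordinate carries the label $x_i-h\bmod N$. In particular, diagonal tiles have label zero. Call this list $p$, and define $q$ from $y$ in the same way. Apply Theorem~\ref{th:rearrange} with $D=2$, $b=1$, $p_2=p$ and $q_2=q$. Here $T\le2(n+N)$.

Given an ordering $\omega$ of the tiles, lay them out from $(0,0)$ to $(2n,2N)$. A labeled tile that starts at $(i-1,h)$ writes its label plus $h$, modulo $N$, at position $i$. Let $x^\omega$ and $y^\omega$ be the two halves of the resulting word. The ordering $pq$ gives $(x,y)$, and $qp$ gives $(y,x)$. Swapping two adjacent tiles changes at most two letters.

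By property (a), $(x^\omega,y^\omega)=\Phi(x,y)$, where $\Phi$ permutes at most $c$ blocks of positions and adds a constant modulo $N$ to each block. This map is a bijection on all pairs of words. It is determined by the lattice points at which $pq$ is cut and by the permutation of the blocks. So it belongs to a fixed family $\cF$ of bijections with
\[
|\cF|\le c!\,\bigl((2n+1)(2N+1)\bigr)^c .
\]

\paragraph{Scores.}
Take $A$ and $s$ from property (b). The set of the first $|A|$ tiles of $\omega$ differs from $A$ in at most two tiles. These tiles therefore end within distance $c+2$ of $(n,N)$, and the number of diagonal ones is within $c+2$ of $s$.

At most $2(c+2)$ of these diagonal tiles end outside $[0,n]\times[0,N]$. The others write a strictly increasing subsequence of $x^\omega$. In the same way, among the remaining tiles, all but $2(c+2)$ of the diagonal ones start in $[n,2n]\times[N,2N]$, and they write a strictly increasing subsequence of $y^\omega$. Hence
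\begin{equation}\label{eq:scores}
\Lambda(x^\omega)\ge s-3(c+2),\qquad \Lambda(y^\omega)\ge L(\sigma)+L(\tau)-s-3(c+2).
\end{equation}

\paragraph{Back to permutations.}
For consecutive orderings $\omega$ and $\omega'$, the lists $\rank(x^\omega)$ and $\rank(x^{\omega'})$ agree after two items are deleted. Join them by at most $2n$ adjacent swaps, each involving one of these two items, and keep the second coordinate equal to $\rank(y^\omega)$ until the last list is reached. Every intermediate list is within Ulam distance two of $\rank(x^\omega)$. By \eqref{eq:scores}, part (i) of Condition~\ref{cond} holds with $\Delta=3(c+2)+2$, and we may take $\ell=2n\,(2n+2N)^c$.

If a pair $(u,v)$ occurs, then for some $\Phi\in\cF$ the two words $\Phi(x,y)$ have orders $(u',v)$, where $u'$ is within Ulam distance two of $u$. Fix $\Phi$ and $u'$. Since $\Phi$ is a bijection, at most $\binom{N+n-1}n^2$ pairs $(x,y)$ have this property. Each is chosen with probability at most $\binom Nn^{-2}$, and by only one pair $(\sigma,\tau)$. By \eqref{eq:ratio}, part (ii) holds with $R=9n^4|\cF|$.\qed

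\subsection{Proof of Theorem~\ref{th:ulam}: the spectral gap}\label{supp:gap}

We can take $\kappa=1/(2n^2)$, so it suffices to prove
\begin{equation}\label{eq:poincare}
Z\,\Var_\pi f\le n^{O(1)}\,\cD(f),
\end{equation}
with an absolute implied constant.

For $\sigma\ne\id$, fix a longest increasing subsequence and an item outside it. Move this item by adjacent swaps to a place where it extends the subsequence, and call the result $g(\sigma)$. Then $L(g(\sigma))=L(\sigma)+1$. The path from $\sigma$ to $g(\sigma)$ has at most $n$ steps. All its vertices have weight at least $W(\sigma)$ and lie within Ulam distance one of $\sigma$. Put $g(\id)=\id$.

\paragraph{Case 1: $w(s+1)\ge2n^2w(s)$ for all $s\le n-\Delta$.}
Here the weight grows faster than the number of predecessors under $g$. We use the canonical path argument for unimodal targets of Yang, Wainwright and Jordan \cite{YWJ} and Zhou and Chang \cite[Theorem 1]{ZC}.

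Join each $\sigma$ to $\id$ by iterating $g$ and erasing loops. This takes at most $n^2$ steps. A given edge lies on the path from $\xi$ to $g(\xi)$ for at most $n^2$ permutations $\xi\ne\id$, and for each of these both ends of the edge have weight at least $W(\xi)$.

At most $n^{2k}$ permutations $\sigma$ satisfy $g^k(\sigma)=\xi$, and each has $L(\sigma)=L(\xi)-k$. Its weight is at most $W(\xi)$, and for $k\ge\Delta$ it is at most $(2n^2)^{\Delta-k}W(\xi)$. Summing over $k\ge0$ bounds the total weight of these permutations by $(\Delta+2)n^{2\Delta}W(\xi)$. By the Cauchy--Schwarz inequality,
\[
Z\,\Var_\pi f\le\sum_\sigma W(\sigma)(f(\sigma)-f(\id))^2\le(\Delta+2)\,n^{2\Delta+4}\,\cD(f).
\]

\paragraph{Case 2: $w(s+1)<2n^2w(s)$ for some $s\le n-\Delta$.}
Then $w(s)>0$, so $n>\Delta$ and $w(n-\Delta)>0$. Log-concavity gives
\begin{equation}\label{eq:top}
w(n)\le(2n^2)^\Delta\,w(n-\Delta).
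\end{equation}
Let $\bar f=f\circ g^\Delta$. The loop-erased path from $\sigma$ to $g^\Delta(\sigma)$ has at most $\Delta n$ steps. Its vertices have weight at least $W(\sigma)$ and lie within Ulam distance $\Delta$ of $\sigma$. Thus
\begin{equation}\label{eq:boost}
\sum_\sigma W(\sigma)(f(\sigma)-\bar f(\sigma))^2\le\Delta\,n^{2\Delta+1}\,\cD(f).
\end{equation}

Let $\Theta'=\{L\le n-\Delta\}$ and $\Theta''=\bbS_n\setminus\Theta'$. For $\sigma\in\Theta'$ we have $W(\sigma)=W_\Delta(g^\Delta(\sigma))$, and the map $g^\Delta$ is at most $n^{2\Delta}$-to-one. Theorem~\ref{th:general} and Lemma~\ref{lm:ulam} give
\[
I:=\sum_{\sigma,\tau\in\Theta'}W(\sigma)W(\tau)(\bar f(\sigma)-\bar f(\tau))^2\le2n^{4\Delta}\ell^2R\,Z\,\cD(f).
\]

Choose $\sigma_0$ with $L(\sigma_0)=n-\Delta$. The function $\bar f$ equals $f(\id)$ on $\Theta''\cup\{\sigma_0\}$. Moreover $|\Theta''|\le n^{2\Delta}$, so \eqref{eq:top} yields $W(\Theta'')\le(2n^4)^\Delta W(\sigma_0)$. Therefore
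\[
2Z^2\,\Var_\pi\bar f
=I+2W(\Theta'')\sum_{\sigma\in\Theta'}W(\sigma)(\bar f(\sigma)-\bar f(\sigma_0))^2
\le\bigl(1+(2n^4)^\Delta\bigr)I .
\]
Together with \eqref{eq:boost} and $\Var_\pi f\le2\Var_\pi\bar f+2\mathbb E_\pi(f-\bar f)^2$, this proves \eqref{eq:poincare}.\qed

\subsection{Proof of Theorem~\ref{th:ulam}: the mixing time}\label{supp:mix}

We have shown that $\Gap(P)\ge n^{-C_1}$ for an absolute constant $C_1$. Since $\pi_{\min}$ can be arbitrarily small, we truncate $w$ before using \eqref{eq:tv}.

Let $M=2^{C_2n^2}$, with $C_2$ to be chosen. Let $k_0$ be the least integer with $w(k_0)>0$ such that $w(s+1)\le Mw(s)$ for all $s\ge k_0$. Put $\tilde w(s)=w(k_0)M^{s-k_0}$ if $s<k_0$ and $w(s)>0$, and put $\tilde w(s)=w(s)$ otherwise. This is a weight function with the same support as $w$. Let $\tilde\pi$ and $\tilde P$ be the corresponding target and chain.

Each acceptance probability either is the same for $P$ and $\tilde P$, or is at most $1/M$ for both. So corresponding rows of the two matrices are within $1/M$ in total variation. The distributions $\pi$ and $\tilde\pi$ agree conditionally on $\{L\ge k_0\}$, and each gives mass at most $n!/M$ to the complement. Finally, $\tilde\pi_{\min}\ge1/(n!\,M^n)$.

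Apply \eqref{eq:tv} to $\tilde P$ with $t=\lceil n^{C_1}\log(8\,n!\,M^n)\rceil$. For every $\sigma$ in the support,
\[
\|P^t(\sigma,\cdot)-\pi\|_{\rm TV}\le\frac tM+\frac18+\frac{n!}M .
\]
If $C_2$ is a large enough absolute constant, the right side is at most $1/4$ for all $n\ge2$. Since $t=n^{O(1)}$, the proof is complete.\qed

\subsection{Proof of Corollary~\ref{cor:sphere}}\label{supp:sphere}

Apply \eqref{eq:poincare} with $w\equiv1$ on $[n]$ and $f=\mathbf 1\{L>k\}$. Every edge on which $f$ changes has an end in $\Omega_{n,k}$. Hence
\[
\tfrac12\,|\{L>k\}|\le n!\,\Var f\le n^{O(1)}\,|\Omega_{n,k}| .
\]
So $\Omega_{n,k}$ has probability $n^{-O(1)}$ under the uniform distribution on the ball. The expected return time to $\Omega_{n,k}$ from its uniform distribution is the reciprocal of this probability.

The induced chain is lazy and reversible for the uniform distribution. Inducing a reversible chain on a subset does not decrease its spectral gap \cite[Chapter 13]{LP}. Theorem~\ref{th:ulam} and \eqref{eq:tv}, with $\pi_{\min}\ge1/n!$, finish the proof.\qed

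\section{Proofs for Section~\ref{sec:align}}

\subsection{Proof of Theorem~\ref{th:align}}\label{supp:align}

In this proof, constants depend only on $m$, $b$ and $\rho$, and $\rho_{\min}$ is the least letter probability.

The score $S$ is defined for words of any length, and inserting or deleting one letter changes it by at most $4b$. Indeed, take an optimal alignment. A deleted letter can be replaced by a gap, and its column removed if it becomes empty. An inserted letter can be given a column of its own if it falls within the aligned subword. Each operation lowers the alignment score by at most $4b$.

\paragraph{Tiles.}
Fix an optimal alignment for $x$. Its columns $t_j$ form the list $p_2$. The size of a column is the indicator vector of its letters, and its value is $\varphi(t_{j-1},t_j)$. In the local case, the letters before and after the aligned subwords form lists $p_1$ and $p_3$ of one-letter columns with value zero. In the global case these lists are empty. Define $q$ from $y$ in the same way, and apply Theorem~\ref{th:rearrange} with $D=m$. Here $T\le2mn$.

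An ordering $\omega$ spells a word of length $2n_i$ in row $i$. Let $x^\omega$ consist of the first halves of these words, and $y^\omega$ of the second halves. An adjacent swap changes at most $2m$ letters. By property (a), $(x^\omega,y^\omega)=\Phi(x,y)$, where $\Phi$ permutes blocks of positions within each row. It belongs to a fixed family $\cF$ of at most $c!\,(2n+1)^{mc}$ bijections, all of which preserve $\mu\otimes\mu$.

\paragraph{Scores.}
Take $A$ and $s$ from property (b). In $\langle A\rangle$, the tiles from $p_2$ and $q_2$ are contiguous. They form an alignment of subwords of the words spelled by $\langle A\rangle$, and of the entire words in the global case. These tiles fall into at most $c+1$ stretches of consecutive original columns. Only the first column of each stretch can contribute a score different from its value. So the words spelled by $\langle A\rangle$ have score at least $v(A)-2b(c+1)$.

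The tuple $x^\omega$ is obtained from these words by at most $m(c+4)$ insertions and deletions. At most $2m$ of them account for the moved tile, and the rest correct the lengths. The same reasoning applies to $\langle A^c\rangle$ and $y^\omega$. Hence
\[
S(x^\omega)\ge s-O(1),\qquad S(y^\omega)\ge S(x)+S(y)-s-O(1).
\]

\paragraph{Congestion.}
For consecutive orderings, pass from $x^\omega$ to $x^{\omega'}$ one letter at a time, keeping the second coordinate equal to $y^\omega$ until $x^{\omega'}$ is reached. This gives part (i) of Condition~\ref{cond} with $\Delta=O(1)$ and $\ell=n^{O(1)}$.

If $(u,v)$ occurs, then $(x,y)=\Phi^{-1}(u',v)$ for some $\Phi\in\cF$ and some $u'$ that differs from $u$ in at most $2m$ letters. In that case
\[
\mu(x)\mu(y)=\mu(u')\mu(v)\le\rho_{\min}^{-2m}\mu(u)\mu(v).
\]
So part (ii) holds with $R=|\cF|\,(mn|\Sigma|/\rho_{\min})^{2m}$.

\paragraph{Conclusion.}
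For Hartmann's chain we may take $\kappa=\rho_{\min}/(2mn)$. Remark~\ref{rmk:theta} now gives the bound on the spectral gap. Since $|S|\le bmn$, we have $\pi_{\min}\ge\rho_{\min}^{mn}\theta^{-2bmn}$, and \eqref{eq:tv} gives the bound on the mixing time.\qed

\subsection{Proof of Corollary~\ref{cor:lcs}}\label{supp:lcs}

Give score one to a column of $m$ equal letters and score zero to every other column. The global score $S$ is then the length of a longest common subsequence, and it can be computed in polynomial time.

Suppose $S(x)=s<n$. Delete from each word one letter outside a fixed longest common subsequence, and append the same fixed letter to every word. This raises the score. The map is at most $(n|\Sigma|)^m$-to-one, and it multiplies $\mu$ by at least $\rho_{\min}^m$. With $\lambda=(n|\Sigma|/\rho_{\min})^m$, we obtain $\mu(S=s)\le\lambda\,\mu(S>s)$. By induction,
\[
\mu(S=k-j)\le(1+\lambda)^j\,\mu(S\ge k)\qquad(j\ge0).
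\]

Put $\theta=2\lceil1+\lambda\rceil$ and $w_i(s)=\theta^{-\max\{i-s,0\}}$. Let $\pi_i$ and $Z_i$ be the corresponding targets and normalizing constants. Then $Z_0=1$, and the last display gives $Z_k\le2\mu(S\ge k)$. Moreover,
\[
\mu(S\ge k)=\pi_k(S\ge k)\prod_{i=0}^{k-1}\frac{Z_{i+1}}{Z_i}
=\pi_k(S\ge k)\prod_{i=0}^{k-1}\mathbb E_{\pi_i}\bigl[\theta^{-\mathbf 1\{S\le i\}}\bigr].
\]

Each of the $k+1$ factors is the mean of a $[0,1]$-valued variable and is at least $1/\theta$. By Theorem~\ref{th:align} and \eqref{eq:tv}, every $\pi_i$ can be sampled to total variation error $\delta$ in time polynomial in $n$ and $\log(1/\delta)$. By Hoeffding's inequality, polynomially many independent samples estimate all the factors to relative error $\varepsilon/(4(k+1))$, simultaneously with probability at least $3/4$. The product of these estimates has relative error at most $\varepsilon$.\qed

\begin{thebibliography}{99}\small
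\bibitem{BBHM} I. Benjamini, N. Berger, C. Hoffman and E. Mossel. Mixing times of the biased card shuffling and the asymmetric exclusion process. \emph{Trans. Amer. Math. Soc.} 357, 2005.
\bibitem{BSH} J. B\"orjes, H. Schawe and A. K. Hartmann. Large deviations of the length of the longest increasing subsequence of random permutations and random walks. \emph{Phys. Rev. E} 99, 2019. arXiv:1901.05235.
\bibitem{CC} P. Clifford and R. Clifford. Exact sampling of permutations with a fixed longest increasing subsequence. arXiv:2606.02263, 2026.
\bibitem{Dia} P. Diaconis. \emph{Group Representations in Probability and Statistics}. IMS, 1988.
\bibitem{DH} P. Diaconis and P. Hanlon. Eigen-analysis for some examples of the Metropolis algorithm. \emph{Contemp. Math.} 138, 1992.
\bibitem{DR} P. Diaconis and A. Ram. Analysis of systematic scan Metropolis algorithms using Iwahori--Hecke algebra techniques. \emph{Michigan Math. J.} 48, 2000.
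\bibitem{DJM} M. Dyer, M. Jerrum and H. M\"uller. On the switch Markov chain for perfect matchings. \emph{J. ACM} 64, 2017.
\bibitem{FH} P. Fieth and A. K. Hartmann. Score distributions of gapped multiple sequence alignments down to the low-probability tail. \emph{Phys. Rev. E} 94, 2016. arXiv:1512.04982.
\bibitem{FP} A. Frieze and W. Pegden. Subexponential mixing for partition chains on grid-like graphs. arXiv:2206.00579, 2022.
\bibitem{GP} V. Guillemin and A. Pollack. \emph{Differential Topology}. Prentice-Hall, 1974.
\bibitem{Har} A. K. Hartmann. Sampling rare events: statistics of local sequence alignments. \emph{Phys. Rev. E} 65, 2002. arXiv:cond-mat/0108201.
\bibitem{HR} C. R. Hobby and J. R. Rice. A moment problem in $L_1$ approximation. \emph{Proc. Amer. Math. Soc.} 16, 1965.
\bibitem{JS} M. Jerrum and A. Sinclair. Approximating the permanent. \emph{SIAM J. Comput.} 18, 1989.
\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. AMS, 2017.
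\bibitem{Mal} C. L. Mallows. Non-null ranking models. I. \emph{Biometrika} 44, 1957.
\bibitem{Mat} J. Matou\v sek. \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.
\bibitem{MdC} K. S. Meel and A. de Colnet. \#CFG and \#DNNF admit FPRAS. Preprint, 2024.
\bibitem{MS} B. Morris and A. Sinclair. Random walks on truncated cubes and sampling 0-1 knapsack solutions. \emph{SIAM J. Comput.} 34, 2004.
\bibitem{SW} W. Stromquist and D. R. Woodall. Sets on which several measures agree. \emph{J. Math. Anal. Appl.} 108, 1985.
\bibitem{YWJ} Y. Yang, M. J. Wainwright and M. I. Jordan. On the computational complexity of high-dimensional Bayesian variable selection. \emph{Ann. Statist.} 44, 2016.
\bibitem{Zho} C. Zhong. Mallows permutation models with $L^1$ and $L^2$ distances I: hit and run algorithms and mixing times. arXiv:2112.13456.
\bibitem{ZC} Q. Zhou and H. Chang. Complexity analysis of Bayesian learning of high-dimensional DAG models and their equivalence classes. \emph{Ann. Statist.} 51, 2023. arXiv:2101.04084.
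\end{thebibliography}

\end{document}
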